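\documentclass[a4paper,11pt]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage{hyperref}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{theorem}[lemma]{Theorem}
\newtheorem{proposition}[lemma]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[lemma]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\oo}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\DeclareMathOperator{\Kum}{Kum}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Alb}{Alb}

\begin{document}

\title[Todorov surfaces from a product-quotient surface]
{Smoothing a product-quotient surface to Todorov surfaces via theta functions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\subjclass[2020]{Primary 14J29; Secondary 14J10, 14J17, 14K25}
\keywords{Todorov surfaces, $\QQ$-Gorenstein smoothing, product-quotient
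surfaces, theta functions}

\setcounter{section}{-1}

\begin{abstract}
We give a short proof of a theorem of Lee and Polizzi: the quotient
$(C_1\times C_2)/\ZZ_4$ of a product of two genus $3$ curves, with sixteen
singular points of type $\frac14(1,1)$, has a $12$-dimensional
$\QQ$-Gorenstein smoothing to Todorov surfaces with $K^2=8$. The whole family
is defined by one equation, and no infinitesimal deformation theory is needed.
Subfamilies yield Todorov surfaces with $2\le K^2\le 7$.
\end{abstract}

\maketitle

\section{Introduction}

The surfaces introduced by Todorov in \cite{To81} are minimal surfaces of
general type with $p_g=1$, $q=0$ and $K^2=8-k$, where $0\le k\le 6$. To obtain
one, cut a Kummer quartic in $\PP^3$ with a smooth quadric passing through
exactly $k$ nodes, and take the double cover of the quartic branched along the
resulting curve and the other $16-k$ nodes. By a \emph{Todorov surface} we mean
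a minimal surface with these invariants which is the minimal resolution of such
a cover. A wider class of surfaces is studied under the same name by Morrison
\cite{Mo88} and Rito \cite{Ri09}.

Lee and Polizzi \cite{LP} recovered Todorov surfaces from a product of curves.
Let $f_1,f_2$ be binary quartic forms, each with four distinct zeros, and
consider the plane quartics
\[
C_j=\{y_j^4=f_j(x_j)\},\qquad x_j=(x_{j0},x_{j1}),\qquad j=1,2.
\]
Every simple $\ZZ_4$-cover of $\PP^1$ with four branch points has this form.
Let a generator $\zeta$ of $G=\ZZ_4$ act on $Z=C_1\times C_2$ by
$(y_1,y_2)\mapsto(iy_1,iy_2)$. The singular product-quotient surface
\[
X=Z/G
\]
has sixteen singular points, all of type $\frac14(1,1)$. The main result of
\cite{LP}, Theorem 4.6, says that $X$ has a $12$-dimensional $\QQ$-Gorenstein
smoothing to Todorov surfaces with $K^2=8$. This is so although
$h^2(\Theta_X)=14$ and the natural deformations of the cover
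$X\to\PP^1\times\PP^1$ smooth no singular point. Partial smoothings give the
other values of $K^2$, see \cite[Remark 4.7]{LP}.

The proof in \cite{LP}, which is the only one we know of, involves two
families. The first comes from writing Pardini's equations for $X$ in
determinantal form and perturbing the matrix. The second is found inside the
deformation space of $Y=Z/\langle\zeta^2\rangle$. That space is determined
beforehand, by the methods of \cite{BW74} and \cite{Cat89}, through a residue
computation of the local-to-global obstruction map. The two families then have
to be matched.

Here we use one family, written down from the start:
\begin{equation}\label{eq.intro}
X_t=\{z^2=\sigma_t(\xi)\}\,\big/\,(\xi,z)\sim(-\xi,-z),
\end{equation}
where $\xi$ runs over a principally polarized abelian surface and $\sigma_t$ is
an even theta function of order four. On an indecomposable abelian surface
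every such function is a quadratic form in the theta functions of order two,
and \eqref{eq.intro} is Todorov's construction. On a product of elliptic curves
the quadratic forms span only a hyperplane, and the missing direction gives
$X$. The family is $\QQ$-Gorenstein by its definition, and its general fibre is
smooth by Bertini's theorem. So the determinantal equations, the deformation
space of $Y$ and the matching of two families all drop out of the proof.

Several ingredients come from earlier work. The description of the
\emph{general} fibre by \eqref{eq.intro}, the count $12=3+9$ and the passage to
the Kummer surface appear at the end of the proof in \cite{LP}. Our
contribution is to take this description as the definition of the whole family,
singular fibre included, and to derive everything from it. The computations of
$h^2(\Theta_X)$ and of the natural deformations are those of \cite{LP}, done in
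coordinates. Bauer and Catanese \cite{BC11} construct Keum--Naie surfaces as
similar quotients of double covers of a product of elliptic curves, and we
count moduli with the Albanese map as they do. Smoothing points of type
$\frac14(1,1)$ by moving a branch curve is also the method of \cite{Lee10}.

Section \ref{sec.prel} collects the classical facts and the definitions that we
need. In Section \ref{sec.main} we construct the family, identify its central
fibre with $X$ and compute the invariants of its fibres. In Section
\ref{sec.X} we deduce the theorem of Lee and Polizzi (Theorem \ref{teo.main})
and then treat the cases $2\le K^2\le7$ (Proposition \ref{prop.partial}). The
two other $\ZZ_4$-quotients studied in \cite{LP} are not considered here.

\medskip

\noindent\textbf{Notation and conventions.}
Varieties are complex, and families are complex analytic. A property holds for
\emph{general} $t$ if it holds on a dense open set. We write $\Theta_X$ for the
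tangent sheaf of $X$, and we put $Q=\PP^1\times\PP^1$ and
$H=\langle\zeta^2\rangle\subset G$.

\section{Preliminaries}\label{sec.prel}

\subsection{Theta functions and Kummer quartics}

For $\tau$ in the Siegel upper half space $\HH_2$, let
$A_\tau=\CC^2/(\ZZ^2+\tau\ZZ^2)$, with its principal polarization. Put
\[
e_n(\xi)=\exp(-\pi i\,n^{T}\tau n-2\pi i\,n^{T}\xi),\qquad n\in\ZZ^2,\ \xi\in\CC^2.
\]
The space $V_d(\tau)$ of \emph{theta functions of order $d$} consists of the
entire functions with $\theta(\xi+m+\tau n)=e_n(\xi)^d\,\theta(\xi)$ for all
$m,n\in\ZZ^2$. Let $M$ be the line bundle on $A_\tau$ defined by the factors
$e_n^2$, so that $H^0(M)=V_2(\tau)$ and $H^0(M^{\otimes2})=V_4(\tau)$. We use
three classical facts, see \cite[Chapters 3, 4, 8, 10]{BL04}.

\begin{itemize}
\item[(a)] The following functions are holomorphic on $\CC^2\times\HH_2$ and
form a basis of $V_d(\tau)$ for each $\tau$:
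\[
\theta_{d,r}(\xi,\tau)=\sum_{n\equiv r\ (\mathrm{mod}\ d)}
\exp\bigl(\pi i\,n^{T}\tau n/d+2\pi i\,n^{T}\xi\bigr),\qquad r\in(\ZZ/d)^2.
\]
\item[(b)] The bundle $M$ is ample and base point free, and $M\cdot M=8$.
\item[(c)] The $\tau$ for which $A_\tau$ is a polarized product of elliptic
curves form a proper closed analytic subset of $\HH_2$. We call the other
$\tau$ \emph{indecomposable}. For these, $V_2(\tau)$ embeds
$\Kum(A_\tau)=A_\tau/\pm1$ in $\PP^3$ as a quartic, whose sixteen nodes are the
images of the $2$-torsion points.
\end{itemize}

We have $\theta_{d,r}(-\xi,\tau)=\theta_{d,-r}(\xi,\tau)$. Hence all elements of
$V_2(\tau)$ are even, while the even part $V_4^+(\tau)$ of $V_4(\tau)$ has as a
basis the ten distinct functions $\theta_{4,r}+\theta_{4,-r}$.

\begin{lemma}\label{lem.quadrics}
If $\tau$ is indecomposable, the multiplication map
$\mu_\tau\colon\Sym^2V_2(\tau)\to V_4^+(\tau)$ is an isomorphism.
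\end{lemma}

\begin{proof}
It is injective because an irreducible quartic surface lies on no quadric, and
both spaces have dimension $10$.
\end{proof}

\subsection{$\QQ$-Gorenstein deformations and natural deformations}
\label{subsec.def}

A deformation of a surface with quotient singularities is
\emph{$\QQ$-Gorenstein} if, near each singular point, it is the quotient of an
equivariant deformation of the index one cover, see \cite{KSB88} and
\cite[Section 3]{Ha04}. Its relative canonical divisor is then $\QQ$-Cartier.
The index one cover of $\frac14(1,1)=\CC^2/\langle i\rangle$ is the node
$\CC^2/\langle-1\rangle$.

Let $u\colon X\to Q$ be an abelian cover, with
$u_*\oo_X=\bigoplus_\chi L_\chi^{-1}$. Its branch divisor is a sum of divisors
$D_\psi$, obtained by grouping the components according to their inertia group
and its character $\psi$ on the normal direction. Pardini \cite{Pa91} writes
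equations for $X$ in terms of the equations of the $D_\psi$ and of fibre
coordinates $w_\chi$ on the $L_\chi$, where $w_\chi=1$ for trivial $\chi$. A
\emph{natural deformation} of $u$ is obtained by adding to the equation of each
$D_\psi$ small terms $r_{\psi,\chi}w_\chi$, for certain characters $\chi$, with
\[
r_{\psi,\chi}\in H^0(\oo_Q(D_\psi)\otimes L_\chi^{-1}).
\]

\section{The main construction}\label{sec.main}

The quotient $E_j=C_j/H$ is the elliptic curve $v_j^2=f_j(x_j)$, where
$v_j=y_j^2$. Write $E_j=\CC/(\ZZ+\tau_j\ZZ)$, with coordinate $\xi_j$ and with
the origin at a ramification point of $E_j\to\PP^1$. The covering involution is
then $\xi_j\mapsto-\xi_j$, and $\oo_{\PP^1}(1)$ pulls back to
$\oo_{E_j}(2[0])$. So $x_{j0},x_{j1}$ become even theta functions of order two
in $\xi_j$, and $v_j$ becomes an odd theta function of order four, whose zeros
are simple and are the four $2$-torsion points.

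Let $\tau^0=\mathrm{diag}(\tau_1,\tau_2)$, so that $A_{\tau^0}=E_1\times E_2$.
The forms of bidegree $(2,2)$ in $(x_1,x_2)$ give a $9$-dimensional subspace
$W\subset V_4^+(\tau^0)$ of functions which are even in $\xi_1$. The product
$v_1v_2$ is even in $\xi=(\xi_1,\xi_2)$ but odd in $\xi_1$. Therefore
\begin{equation}\label{eq.split}
V_4^+(\tau^0)=\CC\,v_1v_2\oplus W.
\end{equation}

Our base is the $12$-dimensional manifold
\[
T=\HH_2\times W,\qquad\text{with base point } o=(\tau^0,0).
\]
For $t=(\tau,s)\in T$, let $\sigma_t\in V_4^+(\tau)$ be the function which has
the same coefficients as $v_1v_2+s$ in the basis
$\{\theta_{4,r}+\theta_{4,-r}\}$, and let $\Delta_t\subset A_\tau$ be its
divisor. By \eqref{eq.split}, for fixed $\tau$ the map $s\mapsto\Delta_t$
identifies $W$ with an affine chart of the linear system $\PP(V_4^+(\tau))$.
Define
\[
\cY=\{(\xi,z,t)\in\CC^2\times\CC\times T \mid z^2=\sigma_t(\xi)\}\,/\,\ZZ^4,
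\]
where $(m,n)\in\ZZ^4$ acts by $(\xi,z)\mapsto(\xi+m+\tau n,\,e_n(\xi)^2z)$. The
fibre of $\cY$ over $t$ is a double cover $\rho\colon Y_t\to A_\tau$, branched
along $\Delta_t$ and lying in the total space of $M$. Since $\sigma_t$ is even
and $e_{-n}(-\xi)=e_n(\xi)$, the formula
\[
\iota(\xi,z,t)=(-\xi,-z,t)
\]
defines an involution of $\cY$. We set
\[
\pi\colon\cX=\cY/\iota\longrightarrow T,\qquad X_t=Y_t/\iota.
\]

By (b), near any point of $A_\tau$ we can use $z/\theta(\xi)$ as a fibre
coordinate on $M$, for a suitable $\theta\in V_2(\tau)$. As $\theta$ is even,
$\iota$ changes the sign of this coordinate. Hence \emph{$\iota$ has one fixed
point on $Y_t$ over each $2$-torsion point lying on $\Delta_t$, and no others}.

\begin{proposition}\label{prop.family}
The fibre $X_o$ is isomorphic to $X$, and $\pi$ is a $\QQ$-Gorenstein
deformation of it.
\end{proposition}

\begin{proof}
The curve $C_j$ is the double cover $y_j^2=v_j(\xi_j)$ of $E_j$, and $\zeta$
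acts on it by $(\xi_j,y_j)\mapsto(-\xi_j,iy_j)$. Putting $z=y_1y_2$ gives a
morphism
\[
Z/H\longrightarrow Y_o=\{z^2=v_1v_2\}
\]
of double covers of $E_1\times E_2$. It is finite, and it is birational because
$z$ separates the two sheets. The surface $Y_o$ has only nodes, so it is normal
and the morphism is an isomorphism. It carries $\zeta$ to $\iota$, since
$(iy_1)(iy_2)=-z$. Thus $X\cong X_o$.

The space $\cY$ is finite and flat over the smooth family of the $A_\tau$, so it
is proper and flat over $T$. The $\iota$-invariant functions form a direct
summand of $\oo_{\cY}$, so $\pi$ is proper and flat too, with fibres $X_t$.
Finally, $Z/H\to Z/G$ is the index one cover at every singular point of $X$, and
$\cY$ is an $\iota$-equivariant deformation of $Z/H$.
\end{proof}

\begin{proposition}\label{prop.inv}
Assume that $\Delta_t$ is reduced. Then $2K_{X_t}$ is Cartier and ample, and
\[
K_{X_t}^2=8,\qquad h^0(K_{X_t})=1,\qquad h^1(\oo_{X_t})=0,\qquad
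H^0(2K_{X_t})\cong V_4^+(\tau).
\]
\end{proposition}

\begin{proof}
The surface $Y_t$ is normal, and the double cover formulas give
$\rho_*\oo_{Y_t}=\oo_{A_\tau}\oplus M^{-1}$ and $\omega_{Y_t}\cong\rho^*M$.
Explicitly, put $\eta=d\xi_1\wedge d\xi_2/z$. For $\theta\in V_2(\tau)$, the
form $\theta\eta$ generates $\omega_{Y_t}$ wherever $\theta\ne0$, and
\[
H^0(\omega_{Y_t})=\bigl(V_2(\tau)\oplus\CC z\bigr)\,\eta,\qquad
H^0(\omega_{Y_t}^{\otimes2})=\bigl(V_4(\tau)\oplus zV_2(\tau)\bigr)\,\eta^2.
\]
The involution $\iota$ fixes $V_2(\tau)$ pointwise and changes the signs of $z$
and $\eta$. So the invariant parts of these spaces are $\CC z\eta$ and
$V_4^+(\tau)\eta^2$. They equal $H^0(K_{X_t})$ and $H^0(2K_{X_t})$, because
$Y_t\to X_t$ is \'etale outside a finite set. Likewise the invariant local
generators $(\theta\eta)^2$ descend, so $2K_{X_t}$ is Cartier and pulls back to
$\rho^*M^{\otimes2}$. Hence it is ample and $K_{X_t}^2=M\cdot M=8$. Finally
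$H^1(M^{-1})=0$, so $H^1(\oo_{Y_t})=H^1(\oo_{A_\tau})$, and $\iota$ acts on this
space as $-1$.
\end{proof}

\section{Smoothings of the singular product-quotient surface $X=Z/G$}
\label{sec.X}

\subsection{The case where all sixteen points are smoothed}

Let $u\colon X\to Q$ be the map $(x_1,x_2)$. It is an abelian cover with group
$(G\times G)/G\cong G$.

\begin{theorem}[Lee--Polizzi]\label{teo.main}
The surface $X$ has the following properties.
\begin{itemize}
\item[$\boldsymbol{(i)}$] $h^2(\Theta_X)=14$.
\item[$\boldsymbol{(ii)}$] The sixteen points of type $\frac14(1,1)$ persist in
every natural deformation of $u$.
\item[$\boldsymbol{(iii)}$] The family $\pi\colon\cX\to T$ is a
$\QQ$-Gorenstein smoothing of $X$ which depends on $12$ moduli. For general $t$
the fibre $X_t$ is smooth, minimal and of general type, with $p_g=1$, $q=0$ and
$K^2=8$.
\item[$\boldsymbol{(iv)}$] For general $t$ the fibre $X_t$ is a Todorov surface.
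\end{itemize}
\end{theorem}

\begin{proof}
$\boldsymbol{(i)}$ The projection $p\colon Z\to X$ is \'etale outside a finite
set, so the reflexive sheaves $\Theta_X$ and $(p_*\Theta_Z)^G$ coincide. By
Serre duality on $Z$, the space $H^2(\Theta_X)$ is dual to the $G$-invariant
part of
\[
H^0(\Omega^1_Z\otimes\omega_Z)=
\bigl(H^0(\omega_{C_1}^{\otimes2})\otimes H^0(\omega_{C_2})\bigr)\oplus
\bigl(H^0(\omega_{C_1})\otimes H^0(\omega_{C_2}^{\otimes2})\bigr).
\]
In affine coordinates $H^0(\omega_{C_j})$ has the basis $dx/y^3$, $x\,dx/y^3$,
$dx/y^2$, on which $\zeta$ has eigenvalues $i,i,-1$. As $C_j$ is a plane
quartic, $H^0(\omega_{C_j}^{\otimes2})=\Sym^2H^0(\omega_{C_j})$, with
eigenvalues $-1,-1,-1,-i,-i,1$. So the invariant part of each of the two
summands has dimension $2\cdot2+1\cdot3=7$.

\smallskip
$\boldsymbol{(ii)}$ The sheaf $u_*\oo_X$ has the local basis $1$, $y_1y_2^3$,
$y_1^2y_2^2$, $y_1^3y_2$, so the nontrivial $L_\chi$ have bidegrees $(1,3)$,
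$(2,2)$, $(3,1)$. The elements $(\zeta,1)$ and $(1,\zeta^{-1})$ of $G\times G$
act on $X$ in the same way. Hence the inertia characters along $\{f_1=0\}$ and
$\{f_2=0\}$ are the two different characters of order $4$, and the nonzero
$D_\psi$ have bidegrees $(4,0)$ and $(0,4)$. For nontrivial $\chi$, the bidegree
of $\oo_Q(D_\psi)\otimes L_\chi^{-1}$ therefore has a negative entry, and
$r_{\psi,\chi}=0$. So a natural deformation only perturbs the forms $f_1$ and
$f_2$, and it produces a surface of the same kind as $X$.

\smallskip
$\boldsymbol{(iii)}$ Let $T^\circ\subset T$ be the set where $\Delta_t$ is
smooth and contains no $2$-torsion point. Its complement is a closed analytic
subset, by properness. The space $V_4^+(\tau)$ contains the squares of the
elements of $V_2(\tau)$, so it has no base points. By Bertini's theorem
$T^\circ$ is nonempty, hence dense. For $t\in T^\circ$ the surface $Y_t$ is
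smooth and $\iota$ acts freely on it, so $X_t$ is smooth. Propositions
\ref{prop.family} and \ref{prop.inv} now give all the assertions except the
number of moduli.

Since $\dim T=12$, it remains to see that each isomorphism class of surfaces
$X_t$ occurs for at most countably many $t\in T^\circ$. A smooth projective
surface has finitely many \'etale double covers, so it is enough to prove this
for the $Y_t$. As $q(Y_t)=2$, the double cover $\rho$ is the Albanese map
followed by an isogeny $\Alb(Y_t)\to A_\tau$, up to translation. The Albanese
map is not birational, because $Y_t$ is of general type, so the isogeny has
degree one. Thus $Y_t$ determines the pair $(A_\tau,\Delta_t)$ up to
isomorphism. The class of $\Delta_t$ is four times the principal polarization,
so $\tau$ is determined up to the countable group $\mathrm{Sp}_4(\ZZ)$. For each
such $\tau$ there are finitely many possible $s$, since only finitely many
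automorphisms of the variety $A_\tau$ preserve the ample bundle $M^{\otimes2}$.

\smallskip
$\boldsymbol{(iv)}$ The map $\rho$ induces a double cover $X_t\to\Kum(A_\tau)$.
Its fibre over $\pm\xi$ is a single point if $\xi$ is a $2$-torsion point, and
is in bijection with $\rho^{-1}(\xi)$ otherwise. So it is branched exactly over
the sixteen nodes and the image $D_t$ of $\Delta_t$. If $\tau$ is
indecomposable, then $\Kum(A_\tau)$ is a quartic in $\PP^3$, and by Lemma
\ref{lem.quadrics} the curve $D_t$ is cut on it by the quadric
\[
\Phi_t=\{\mu_\tau^{-1}(\sigma_t)=0\}.
\]
This quadric depends holomorphically on $t$, and for fixed $\tau$ it runs
through an affine chart of the space of all quadrics. For general $t$ it is
therefore smooth and contains no node. This is Todorov's construction with
$k=0$.
\end{proof}

\begin{remark}
On the slice $\tau=\tau^0$, the pairwise products of the odd sections
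$v_1,z,v_2$ are $\iota$-invariant and form the rank one matrix
\[
\begin{pmatrix}
f_1 & v_1z & v_1v_2\\
v_1z & v_1v_2+s & v_2z\\
v_1v_2 & v_2z & f_2
\end{pmatrix}.
\]
This is the matrix which defines the determinantal smoothing in \cite{LP}. Along
the slice the abelian surface stays equal to $E_1\times E_2$. The Kummer
quartics of part $\boldsymbol{(iv)}$ appear when $\tau$ leaves the diagonal
matrices.
\end{remark}

\subsection{The case where $k$ singular points are kept}

\begin{lemma}\label{lem.local}
For $t$ close to $o$, the curve $\Delta_t$ is reduced, and $X_t$ is smooth
except for one point of type $\frac14(1,1)$ for each $2$-torsion point lying on
$\Delta_t$.
\end{lemma}

\begin{proof}
The curve $\Delta_o$ has nodes at the sixteen $2$-torsion points and is smooth
elsewhere. By compactness it suffices to work near one of these points,
$P=P(\tau)$. Choose $\theta=\theta_{2,r}$ not vanishing at $P$ and put
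$g_t(w)=(\sigma_t/\theta^2)(P+w)$. Since $\sigma_t/\theta^2$ is even and
periodic, $g_t$ is even, so $w=0$ is a critical point for every $t$. It is
nondegenerate for $t=o$. By the implicit function theorem, for $t$ close to $o$
it is nondegenerate and is the only critical point in a fixed neighbourhood of
$0$.

If $g_t(0)\ne0$, then $Y_t$ is smooth over this neighbourhood and $\iota$ acts
freely there. If $g_t(0)=0$, the same holds away from one node of $Y_t$, at
which $\iota$ acts as $-1$ on the three coordinates $w_1,w_2,z/\theta$. Blowing
up the node gives a $(-2)$-curve which is fixed pointwise by $\iota$. The
quotient of the blow-up is smooth, and the image of this curve is a smooth
rational $(-4)$-curve. So the singular point of $X_t$ has type $\frac14(1,1)$.
\end{proof}

\begin{proposition}\label{prop.partial}
For $1\le k\le6$ there is a smooth germ $T_k\subset T$ at $o$, of dimension
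$12-k$, with the following property. For general $t\in T_k$ the surface $X_t$
has exactly $k$ singular points, all of type $\frac14(1,1)$, and its minimal
resolution $S_t$ is a Todorov surface with $K^2=8-k$.
\end{proposition}

\begin{proof}
Number the zeros of $f_1$, and those of $f_2$, from $1$ to $4$. This labels the
$2$-torsion points of $E_1\times E_2$, and by continuity those of $A_\tau$, as
$P_{ab}$ with $1\le a,b\le4$. Represent each by a half period $(m+\tau n)/2$ and
put $c_{ab}(t)=\sigma_t(P_{ab})$. Note that $c_{ab}(\tau^0,s)=s(P_{ab})$.

For $a\le3$, let $\ell_a(x_1)$ be a quadratic form whose zeros are the zeros of
$f_1$ with labels in $\{1,2,3\}\setminus\{a\}$. Define $\ell'_b(x_2)$ in the
same way. Among the sixteen points, $s_{ab}=\ell_a\ell'_b\in W$ is nonzero
exactly at
\begin{equation}\label{eq.support}
P_{ab},\quad P_{a4},\quad P_{4b},\quad P_{44}.
\end{equation}
It follows that $\tau$ and the nine functions $c_{ab}$ with $a,b\le3$ are local
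coordinates on $T$ at $o$. Choose a set $\Sigma$ of $k$ of the six pairs $(a,b)$
with $a,b\le 3$ and $a\ne b$, and let
\[
T_k=\{c_{ab}=0\ \text{ for all } (a,b)\in\Sigma\}.
\]
For small $\varepsilon$, this germ contains $(\tau^0,\varepsilon s_{ab})$
whenever $a,b\le3$ and $(a,b)\notin\Sigma$, in particular whenever $a=b$. By
\eqref{eq.support}, none of the remaining $16-k$ functions $c_{ab}$ vanishes
identically on $T_k$. So for general $t\in T_k$ the matrix $\tau$ is
indecomposable and $\Delta_t$ contains exactly $k$ of the $2$-torsion points.
Lemma \ref{lem.local} gives the singularities of $X_t$. As in Theorem
\ref{teo.main} $\boldsymbol{(iv)}$, the surface $X_t$ is a double cover of the
Kummer quartic, branched over the section by a quadric $\Phi_t$ through exactly
$k$ nodes and over the other $16-k$ nodes.

To see that $\Phi_t$ is smooth for $t$ close to $o$, use the $\theta_{2,r}$ as
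coordinates on $\PP^3$ and let $\{\varphi=0\}$ be any limit of the quadrics
$\Phi_t$ as $t\to o$. Then $\mu_{\tau^0}(\varphi)$ is a multiple of
$\sigma_o=v_1v_2$. It also lies in $W$, because $V_2(\tau^0)$ is the space of
forms of bidegree $(1,1)$ in $(x_1,x_2)$. By \eqref{eq.split} it is zero. Hence
the limit is the Segre quadric $Q\subset\PP^3$, which is smooth.

It remains to compute the invariants of $S_t$ and to show that it is minimal.
The singularities of $X_t$ are rational, so $p_g(S_t)=1$ and $q(S_t)=0$ by
Proposition \ref{prop.inv}. If $F_1,\dots,F_k$ are the exceptional
$(-4)$-curves of $\lambda\colon S_t\to X_t$, then
\[
2K_{S_t}=\lambda^*(2K_{X_t})-F_1-\dots-F_k.
\]
Hence $K_{S_t}^2=8-k>0$, and $S_t$ is of general type since also $p_g(S_t)>0$.
Moreover $H^0(2K_{S_t})$ consists of the forms $\sigma\eta^2$ with
$\sigma\in V_4^+(\tau)$ vanishing at $P_{ab}$ for $(a,b)\in\Sigma$. These
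conditions are independent, since the corresponding $c_{ab}$ belong, together
with $\tau$, to a coordinate system. Thus
\[
h^0(2K_{S_t})=10-k=K_{S_t}^2+\chi(\oo_{S_t}).
\]
We conclude as in \cite[Proposition 3.1]{LP}. The equality $h^0(2K)=K^2+\chi$
holds on the minimal model \cite[Chapter VII]{BHPV}, and a blow-up lowers $K^2$
without changing the other two terms. So $S_t$ is minimal.
\end{proof}

\end{document}
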